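\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,right=3cm,left=3cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\he}{\operatorname{he}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Nil}{\mathrm{Nil}}
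\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{Every finite geometry is a manifold with a cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A momentum cut-off reduces the spectral triple of a closed Riemannian manifold to finite data: an operator system $E$ on a finite-dimensional Hilbert space $H$, and a Hermitian matrix $T$. We study the problem of recognizing the data that arise in this way, and prove that all of them do. Every triple $(E,H,T)$ is, exactly and with no multiplicity, the spectral truncation of a closed Riemannian spin$^c$ manifold. For spin manifolds of dimension $3$ or $7$ modulo $8$, the only constraint is charge conjugation. It follows that every unital spectral triple coincides with a manifold below any given cut-off, and that the state space of every compact quantum metric space is a Gromov-Hausdorff limit of truncated spin manifolds. Finally we show how noncommutativity can still be detected: it forces the ratio between the truncated Connes distance and the Wasserstein distance to grow at least linearly with the cut-off.
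\end{abstract}

\tableofcontents

\section{Introduction}

We determine which finite-dimensional geometries can be obtained by putting a cut-off on an ordinary Riemannian manifold. The question comes from physics. In noncommutative geometry a space is described by a spectral triple $(\A,\HH,D)$ \cite{Con94}. An observer whose probes have energy at most $\Lambda$ has access only to the compressed data
\begin{equation}\label{eq:trunc}
\big(P_\Lambda\A P_\Lambda,\;P_\Lambda\HH,\;P_\Lambda DP_\Lambda\big),
\end{equation}
where $P_\Lambda$ is the spectral projection of $D$ on $[-\Lambda,\Lambda]$. The metric theory of these truncations was set up by D'Andrea, Lizzi and Martinetti \cite{DLM}, and Connes and van Suijlekom recast it in terms of operator systems \cite{CvS}. Compressed functions no longer commute. In fact, as pointed out in \cite[\S6]{DLM}, familiar quantum spaces such as the Moyal plane and the fuzzy sphere can be produced from a classical space by a projection. One would like to know how far this mechanism goes.

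Much of the subsequent work deals with the direct problem, that is the convergence of \eqref{eq:trunc} for a given space (see e.g.~\cite{vS,LvS}). We are concerned with the inverse problem. In the absence of a cut-off, it is answered by Connes' reconstruction theorem \cite{Con13}, whose hypotheses involve the whole spectrum of $D$. Glaser and Stern \cite{GS} raised the problem of deciding when a \emph{finite-dimensional} triple is the truncation of a spin or spin$^c$ manifold, and explored it numerically. The answer tells whether commutativity can be observed at finite energy, and what the domain of a path integral over truncated geometries should be.

\medskip

We obtain the following results.

\begin{list}{$-$}{\itemsep=2pt \itemindent=2em \leftmargin=0em}
\item\emph{Truncations of spin$^c$ manifolds:} let $E$ be any operator system on $\C^N$, $T$ any Hermitian $N\times N$ matrix, and $\Lambda>\|T\|$. We show in Thm.~\ref{thm:spinc} that $(E,\C^N,T)$ is unitarily equivalent to the truncation at $\Lambda$ of a closed Riemannian spin$^c$ manifold. The underlying smooth manifold has dimension $2N+3$ and depends only on $N$. Graded triples of index zero are obtained, with their grading, in dimension $2N+2$.

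\item\emph{Truncations of spin manifolds:} a finite triple is the truncation of a closed Riemannian spin manifold of dimension $7$ (resp.~$3$) modulo $8$ if and only if it admits a real (resp.~quaternionic) structure (Thm.~\ref{thm:spin}). Here the only field at our disposal is the metric.

\item\emph{Quantum spaces below a cut-off:} for any unital spectral triple and any $\Lambda$, there is a manifold with the same truncations at all scales up to $\Lambda$ (Cor.~\ref{cor:all}). The state space of any compact quantum metric space is a Gromov-Hausdorff limit of truncated spin manifolds, with their Connes distance (Prop.~\ref{prop:GH}).

\item\emph{Connes distance versus Wasserstein distance:} a truncated manifold carries a second distance, which is not a function of the data \eqref{eq:trunc}. The equivalence of the two is studied in \cite[\S3.2]{DLM}. We show in Prop.~\ref{prop:kappa} that the equivalence constant controls commutators. A manifold imitating a noncommutative space up to $\Lambda$ has constant at least of order $\Lambda$, and for a fixed finite geometry our construction attains this order (Cor.~\ref{cor:sharp}).
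\end{list}

The dimension of the manifold necessarily grows with $N$ (Rem.~\ref{rem:dim}). We do not treat gradings of non-zero index, nor the classification for spin manifolds in the other dimensions modulo $8$.

\medskip

The closest earlier results that we know prescribe either $T$ or $E$, but not both. Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues of the Laplacian, and Dahl \cite{Dahl} finitely many simple eigenvalues of the Dirac operator (see \cite{Now} for multiplicities). On the other side, Naimark's dilation theorem \cite{Pau} exhibits $E$ as a compression of a commutative algebra, by a projection which has no relation to a Dirac operator. To prescribe $E$ on a manifold one needs the lowest eigenspinors to satisfy given quadratic identities \emph{at every point}. These identities must hold exactly, since an arbitrarily small error can change the dimension of $E$.

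We first solve this problem for a Dirac operator with matrix potentials on the circle (\S\ref{sec:circle}). The idea of reading off a potential from the desired eigenspinor goes back to Loss and Yau \cite{LY}. We then identify this operator with an exactly decoupled sector of the Dirac operator of a bundle of Heisenberg nilmanifolds, all the other sectors being heavy (\S\ref{sec:nil}). The reduction to invariant spinors on small nilmanifold fibres is familiar from the theory of collapse \cite{AB,Lott,Roos}. The applications are in \S\ref{sec:app}.

\section{Preliminaries}

We fix the terminology on truncations, and recall a formula for the Dirac operator.

\subsection{Finite triples and truncations}

A \emph{finite triple} $(E,H,T)$ consists of a Hilbert space $H$ of finite dimension $N\geq1$, an operator system $E\subset\mathcal B(H)$ (a $*$-invariant subspace containing $1$), and a Hermitian operator $T$ on $H$. Isomorphism means unitary equivalence. The triple is \emph{even} if it comes with a selfadjoint unitary $\gamma$ that commutes with $E$ and anticommutes with $T$; its \emph{index} is then $\tr\gamma$. A \emph{real} (resp.~\emph{quaternionic}) \emph{structure} is an antiunitary $J$ with $J^2=1$ (resp.~$J^2=-1$) that commutes with $T$ and with the selfadjoint part $E^{\mathrm{sa}}$ of $E$.

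The \emph{truncation at $\Lambda$} of a unital spectral triple is the finite triple \eqref{eq:trunc}. For a closed Riemannian spin manifold $M$ we always take $\A=C^\infty(M)$, acting on square integrable spinors, and the Dirac operator of the Levi-Civita connection. For a spin$^c$ manifold, a connection on the determinant line bundle is part of the data. All our spin$^c$ Dirac operators are spin Dirac operators twisted by a unitary connection on the trivial line bundle.

The state space $\mathcal S(E)$ of a finite triple carries the Connes distance
\begin{equation}
d_{E,T}(\varphi,\psi):=\sup\big\{\varphi(a)-\psi(a):a\in E^{\mathrm{sa}},\ \|[T,a]\|\leq1\big\}.
\end{equation}
It is finite if and only if the scalars are the only elements of $E$ commuting with $T$. If the triple is the truncation of a manifold, write $\pi_\Lambda(f):=P_\Lambda fP_\Lambda$. Following \cite{DLM} one also defines
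\begin{equation}\label{eq:flat}
d^{\,\flat}(\varphi,\psi):=\sup\big\{(\varphi-\psi)(\pi_\Lambda f):f\in C^\infty(M,\R),\ \|[D,f]\|\leq1\big\}.
\end{equation}
This is the Wasserstein distance between the probability measures $\varphi\circ\pi_\Lambda$ and $\psi\circ\pi_\Lambda$, and $d^{\,\flat}\leq d_{E,T}$ \cite[Prop.~3.6]{DLM}.

For a square matrix $A$ we write $\he A:=\frac12(A+A^*)$ and $\sk A:=\frac12(A-A^*)$. We call $A$ \emph{skew} if $A=\sk A$.

\subsection{The Dirac operator in a frame}

We use the conventions of \cite{LM}. Clifford multiplication by a form is denoted by $c(\cdot)$, and unit covectors have square $-1$. A global orthonormal frame $e_a$, with dual coframe $e^a$, defines a spin structure and trivializes its spinor bundle. Put $c_a:=c(e^a)$.

\begin{lemma}\label{lem:frame}
In this trivialization,
\[
D=\sum\nolimits_a c_a\big(e_a+\tfrac12\operatorname{div}e_a\big)-\tfrac14c(\Theta),\qquad \Theta:=\sum\nolimits_a e^a\wedge\de e^a .
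\]
\end{lemma}

\begin{proof}
One has $D=\sum c_ae_a+\frac14\sum\omega_{abd}\,c_ac_bc_d$ with $\omega_{abd}=g(\nabla_{e_a}e_b,e_d)$. The terms with a repeated index add up to $\frac12\sum(\operatorname{div}e_b)c_b$. The others give $-\frac14c(\Theta)$, because $\de e^b=\sum\omega_{abd}\,e^a\wedge e^d$.
\end{proof}

\section{An inverse problem on the circle}\label{sec:circle}

Throughout this section $E$ is a fixed operator system on $H=\C^N$, and $\bS^1=\R/\Z$. Let $w,K,V$ be smooth functions on $\bS^1$, with $w$ real, $K$ a skew matrix and $V$ a Hermitian matrix. We consider the selfadjoint operator
\begin{equation}\label{eq:DD}
\DD(K,V):=\mat{w&-\nabla+V\\ \nabla+V&w},\qquad\nabla:=\frac{\de}{\de x}-K.
\end{equation}
We look for $K$ and $V$ such that the lowest eigenvectors of $\DD(K,V)$ have prescribed eigenvalues and a prescribed pointwise Gram matrix. The Gram matrix is chosen in \S\ref{sec:models}, and the problem is solved in \S\ref{sec:odd} and \S\ref{sec:even}.

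\subsection{Models}\label{sec:models}

We need two auxiliary functions, supported in the arc $I:=(0,\frac12)$.

\begin{lemma}\label{lem:loop}
There are smooth real functions $t,u$ supported in $I$, with $|t|<1$, such that $w_0:=(t'+tu')/(1-t^2)$ satisfies
\[
\int_0^1w_0\,\de x=0,\qquad\int_0^1\frac{4t\,w_0}{1-t^2}\,\de x\neq0,\qquad\int_0^1e^{-u}w_0\,\de x\neq0.
\]
\end{lemma}

\begin{proof}
Let $\omega=(\de t+t\,\de u)/(1-t^2)$. The three numbers are the integrals of $\omega$, $\frac{4t}{1-t^2}\omega$ and $e^{-u}\omega$ along the closed plane curve $x\mapsto(t(x),u(x))$. The differentials of these forms are $\de t\wedge\de u$ times
\[
\frac{1+t^2}{(1-t^2)^2},\qquad\frac{8t(1+t^2)}{(1-t^2)^3},\qquad\frac{2e^{-u}}{(1-t^2)^2}.
\]
Let the curve start at the origin, go counterclockwise around the square $[0,\frac12]^2$, and then clockwise around $[-\frac12,0]^2$. We parametrize it smoothly by letting it stop at the corners. By Stokes' theorem the first integral is zero, the second is positive and the third is negative.
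\end{proof}

Choose positive matrices $B_1,\ldots,B_p$ that span $E$ and add up to $\frac12$. For instance, take the matrices $(1\pm a)/(4\dim E)$, where $a$ runs over a basis of $E^{\mathrm{sa}}$ made of contractions. Let $\chi_1,\ldots,\chi_p\geq0$ be smooth functions of integral $1$, with disjoint supports in $(\frac12,1)$. Put
\begin{equation}\label{eq:G}
\xi:=\xi_0e^u,\qquad\rho:=(1+t^2)\xi,\qquad G:=\rho+\sum\nolimits_j\chi_jB_j,
\end{equation}
where the constant $\xi_0>0$ is fixed by $\int_0^1\rho=\frac12$. Then $G$ is positive definite, commutes with $G'$, and is a non-constant scalar on $I$. Moreover
\begin{equation}\label{eq:span}
\int_0^1G\,\de x=1,\qquad\Big\{\int_0^1fG\,\de x:f\in C^\infty(\bS^1)\Big\}=E.
\end{equation}

\begin{df}\label{df:model}
Fix $w$, and let $\delta,m>0$. A \emph{$\delta$-model of mass $m$} for a Hermitian matrix $T$ consists of $N\times N$ potentials $K,V$ with $\|V\|_\infty\leq\delta^{-1}$, and of smooth maps $\Psi:\bS^1\to\mathrm{Hom}(H,\C^{2N})$ and $Q:\bS^1\to GL_N(\C)$, such that:
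\begin{itemize}\itemsep=0pt
\item[(M1)] $\DD(K,V)\Psi=\Psi T$ and $\Psi^*\Psi=G$ at every point;
\item[(M2)] $|\DD(K,V)|\geq\delta$ on the orthogonal complement of the functions $\Psi v$, $v\in H$, both in $L^2(\R/\Z,\C^{2N})$ and in $L^2(\R/2\Z,\C^{2N})$;
\item[(M3)] $(QQ^*)^{-1}=m+V$ and $\sk(Q'Q^{-1})=K-i\vartheta$ for some real constant $\vartheta$.
\end{itemize}
\end{df}

Condition (M3) is what will allow us to produce $K$ and $V$ from a Riemannian metric. It amounts to a condition on a holonomy. Indeed, for a small real $\mu$ put $R:=(1+\mu V)^{-1/2}$. The map $\Omega\mapsto\sk(R\Omega R^{-1})$ is close to the identity on skew matrices, so there is a unique skew function $\Omega$ with
\[
\sk\big(R'R^{-1}+R\Omega R^{-1}\big)=K.
\]
Let $U$ be the unitary solution of $U'=\Omega U$, $U(0)=1$, and set $\hol(K,V,\mu):=U(1)$. This depends smoothly on $\mu$ and on any parameters in $K,V$. Note that $\Omega=K$ when $\mu=0$.

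\begin{lemma}\label{lem:hol}
If $\mu>0$ and $\hol(K,V,\mu)=e^{i\vartheta}$ is a scalar, then $Q:=\sqrt\mu\,e^{-i\vartheta x}RU$ satisfies (M3) with $m=1/\mu$.
\end{lemma}

\begin{proof}
$Q$ is periodic because $U(x+1)=U(x)U(1)$. One has $QQ^*=\mu R^2$ and $Q'Q^{-1}=R'R^{-1}+R\Omega R^{-1}-i\vartheta$.
\end{proof}

\subsection{Existence of models}\label{sec:odd}

\begin{prop}\label{prop:odd}
Let $w=w_0$. There is $\delta>0$ such that every Hermitian $T$ with $\|T\|<\delta$ has a $\delta$-model of any mass $m>\delta^{-1}$, with $\vartheta=0$. If $(E,H,T)$ has a real or quaternionic structure $J$, then $K$, $V$ and $Q$ can be taken to commute with $J$.
\end{prop}

\begin{proof}
\emph{Step 1: elimination of the potentials.} Write $\Psi=\binom\alpha\beta$ and $S:=T-w$. The first equation in (M1) reads
\begin{equation}\label{eq:ab}
\nabla\alpha=-V\alpha+\beta S,\qquad\nabla\beta=V\beta-\alpha S.
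\end{equation}
Suppose that $X>0$ and $Y$ are smooth periodic matrix functions such that
\begin{align}
X+Y^*X^{-1}Y&=G,\label{eq:X}\\
Y'&=S(G-X)-XS.\label{eq:Y}
\end{align}
Define $\alpha$, $\beta$, a skew $K$ and a Hermitian $V$ by
\begin{equation}\label{eq:KV}
\alpha:=X^{1/2},\qquad\beta:=X^{-1/2}Y,\qquad K-V:=(\alpha'-\beta S)\alpha^{-1}.
\end{equation}
Then $\Psi^*\Psi=G$ by \eqref{eq:X}, and the first equation in \eqref{eq:ab} holds by definition. Since $K$ is skew,
\[
Y'=(\nabla\alpha)^*\beta+\alpha^*\nabla\beta=S(G-X)+\alpha^*(\nabla\beta-V\beta).
\]
Comparing with \eqref{eq:Y} gives the second equation in \eqref{eq:ab}. So (M1) holds.

\smallskip
\emph{Step 2: the case $T=0$.} Put
\[
X_0:=\xi+\sum\nolimits_j\chi_jB_j,\qquad Y_0:=t\xi .
\]
Since $t$ and $w$ vanish outside $I$, one has $Y_0=tX_0$, and \eqref{eq:X} holds. Equation \eqref{eq:Y} becomes $(t\xi)'=w\xi(1-t^2)$, which is the definition of $w_0$. For this solution $\beta=t\alpha$, and $K=0$ because $\alpha$ commutes with $\alpha'$.

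We claim that the kernel of $\DD(0,V)$ has dimension $N$, on functions of period $1$ or $2$. Let $(\psi_1,\psi_2)$ be in the kernel, so that $\psi_1'=-V\psi_1-w\psi_2$ and $\psi_2'=V\psi_2+w\psi_1$. The Wronskian $v:=\alpha^*\psi_2-\beta^*\psi_1=\alpha(\psi_2-t\psi_1)$ is constant, and
\[
(\alpha^{-1}\psi_1)'=-w\,\alpha^{-1}(\psi_2-t\psi_1)=-(w/\xi)\,v.
\]
By Lemma \ref{lem:loop}, $\int_0^1w/\xi\neq0$, so periodicity forces $v=0$. Hence $(\psi_1,\psi_2)=\Psi v_0$ for a constant vector $v_0$, as claimed.

\smallskip
\emph{Step 3: periodic solutions for small $T$.} Denote variations by a dot. The linearization of \eqref{eq:X} at $(X_0,Y_0)$ is
\begin{equation}\label{eq:lin}
(1-t^2)\dot X+2t\he\dot Y=0.
\end{equation}
Since $|t|<1$, equation \eqref{eq:X} determines a positive matrix $X$ close to $X_0(x)$ as a smooth function of $(x,Y)$, near the graph of $Y_0$. Thus \eqref{eq:Y} is an ordinary differential equation for $Y$ with periodic coefficients.

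Any solution satisfies $(Y-Y^*)'=[T,G]$. By \eqref{eq:span} the right hand side has integral zero, so $\sk Y(1)=\sk Y(0)$ holds automatically. At $T=0$, the linearization of \eqref{eq:Y} along $Y_0$ is
\begin{equation}\label{eq:lin2}
\dot Y'=2w\dot X=-\frac{4tw}{1-t^2}\,\he\dot Y.
\end{equation}
By Lemma \ref{lem:loop}, the derivative of $\he(Y(1)-Y(0))$ with respect to $\he Y(0)$ is therefore a non-zero multiple of the identity. By the implicit function theorem, for all small $T$ and all small skew $Z$ there is a unique periodic solution near $Y_0$ with $\sk Y(0)=Z$. It depends smoothly on $(Z,T)$, and so do the functions $K,V,\Psi$ defined by \eqref{eq:KV}.

\smallskip
\emph{Step 4: the holonomy.} Consider $\hol(K,V,\mu)$ as a smooth function of $(Z,T,\mu)$ with values in the unitary group. At the origin it equals $1$, since $K=0$ there. Let us differentiate at the origin in a direction $\dot Z$. By \eqref{eq:lin2} and periodicity, $\he\dot Y=0$ and $\dot Y=\dot Z$ is constant. Then $\dot X=0$ by \eqref{eq:lin}, and \eqref{eq:KV} gives
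\[
\dot K-\dot V=w\,\alpha^{-1}\dot Z\alpha^{-1}=(w/\xi)\dot Z.
\]
So the derivative of the holonomy is $\int_0^1\dot K=\big(\int_0^1w/\xi\big)\dot Z$, and this is an isomorphism. A second application of the implicit function theorem gives a smooth function $Z(T,\mu)$, vanishing at the origin, for which $\hol(K,V,\mu)=1$. For $\mu>0$, Lemma \ref{lem:hol} yields (M3) with $\vartheta=0$.

\smallskip
\emph{Step 5: conclusion.} As $(T,\mu)\to0$, the potentials converge uniformly to those of Step 2. Hence there is $\delta_0>0$ such that, for small $(T,\mu)$ and for both periods, $\DD(K,V)$ has exactly $N$ eigenvalues in $(-\delta_0,\delta_0)$, counted with multiplicity. When $\|T\|<\delta_0$, the functions $\Psi v$ account for all of them by (M1). This proves (M2) for a small enough $\delta$, which we can also choose so that $\|V\|_\infty\leq\delta^{-1}$.

Finally, conjugation by $J$ is a real-linear $*$-automorphism of $\mathcal B(H)$ that fixes $G$, $T$ and the solution of Step 2. By uniqueness in the implicit function theorem, it fixes all the matrices that we have constructed.
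\end{proof}

\subsection{The even case}\label{sec:even}

Assume now that $H=\C^k\oplus\C^k$ and that $E$ commutes with $\gamma=1\oplus(-1)$. Then $G=G_+\oplus G_-$.

\begin{prop}\label{prop:even}
Let $w=0$. There is $\delta>0$ such that every Hermitian $T$ anticommuting with $\gamma$, with $\|T\|<\delta$, has a $\delta$-model of any mass $m>\delta^{-1}$ in which $\Psi\gamma=(1_N\oplus-1_N)\Psi$.
\end{prop}

\begin{proof}
Write $T=\big(\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\big)$ and $\Psi=\big(\begin{smallmatrix}\alpha&0\\0&\beta\end{smallmatrix}\big)$, where $\alpha,\beta$ have size $N\times k$. In terms of $A:=K-V$, the first equation in (M1) is
\begin{equation}\label{eq:A}
A\alpha=\alpha'-\beta S,\qquad\beta^*A=-(\beta')^*-S\alpha^*.
\end{equation}
The function $Y(x):=\int_0^x(G_-S-SG_+)$ is periodic by \eqref{eq:span}. For small $S$, define $\alpha$ and $\beta$ as the two block columns of the invertible matrix
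\[
\Phi=(\alpha\;\;\beta):=\mat{G_+&Y^*\\Y&G_-}^{1/2}.
\]
Then $\Psi^*\Psi=G$. Equations \eqref{eq:A} prescribe the first block column and the second block row of $\Phi^*A\Phi$. They agree on the common block, because $(\beta^*\alpha)'=G_-S-SG_+$. The remaining block is free, and we set $\alpha^*A\beta:=\rho F$, where $F$ is any smooth $k\times k$ matrix function supported in $I$. So (M1) holds for all small $S$ and all $F$.

For $S=0$, with $g_\pm:=G_\pm^{1/2}$, one finds
\[
A=\mat{g_+'g_+^{-1}&F\\0&-g_-^{-1}g_-'},\qquad K=K_F:=\frac12\mat{0&F\\-F^*&0}.
\]
The solutions of $\psi'=A\psi$ are the functions $(g_+v_+,\,g_-^{-1}v_-)$ with $v_-$ constant and $v_+'=(F/\rho)v_-$. Suppose that $\int_0^1F/\rho$ is invertible. Then $\frac{\de}{\de x}-A$ has a kernel of dimension $k$, for period $1$ or $2$. So does its adjoint, since the index is zero. Hence $\dim\ker\DD(K,V)=N$.

Let $F_1,F_2,\ldots$ be a real basis of $M_k(\C)$. Choose non-zero real functions $\phi_0,\phi_1,\ldots$, smooth and with disjoint supports in $I$, such that $\int_0^1\phi_0'/\rho\neq0$. This is possible because $\rho$ is not constant. Put
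\[
F_\circ:=\lambda\phi_0'+\sum\nolimits_{j\geq1}\phi_j'F_j,
\]
with $\lambda$ so large that $\int_0^1F_\circ/\rho$ is invertible. For $(F,S,\mu)=(F_\circ,0,0)$, the solution of $U'=KU$, $U(0)=1$, equals $\exp(\phi_jK_{F_j})$ on the support of $\phi_j$, $j\geq1$, and equals $1$ outside all the supports. In particular the holonomy is $1$.

The derivative of the holonomy with respect to $F$ is $\dot F\mapsto\int_0^1U^{-1}K_{\dot F}\,U$. Its range is the span of the spaces $U(x)^{-1}\mathfrak p\,U(x)$, $x\in I$, where $\mathfrak p$ is the space of off-diagonal skew matrices. It contains $\mathfrak p$ and all the $[K_{F_j},\mathfrak p]$, hence $\mathfrak p+[\mathfrak p,\mathfrak p]=\mathfrak{su}(N)$. Let $F$ vary in a suitable finite-dimensional affine space through $F_\circ$, and apply the implicit function theorem in the projective unitary group. We get a smooth $F(S,\mu)$, with $F(0,0)=F_\circ$, for which the holonomy is a scalar. Then (M3) follows from Lemma \ref{lem:hol}, and (M2) as in Step 5 above.
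\end{proof}

\section{From the circle to Riemannian manifolds}\label{sec:nil}

We now turn a model into a manifold. In \S\ref{sec:dirac} we compute the Dirac operator of a family of Heisenberg nilmanifolds parametrized by the circle. The main theorems are proved in \S\ref{sec:spinc} and \S\ref{sec:spin}.

\subsection{A bundle of nilmanifolds}\label{sec:dirac}

Let $\inner{\zeta_0,\zeta}=\sum_j\bar\zeta_{0,j}\zeta_j$ on $\C^r$, and equip $\R^2\times\C^r$ with the group law
\[
(y_0,z_0,\zeta_0)\cdot(y,z,\zeta)=\big(y_0+y,\;z_0+z-\mathrm{Im}\inner{\zeta_0,\zeta},\;\zeta_0+\zeta\big).
\]
For $0<\varepsilon\leq1$, let $\NN_\varepsilon$ be the left quotient by the lattice $\varepsilon^2\Z^2\times\varepsilon\Z[i]^r$. The dilation $(y,z,\zeta)\mapsto(\varepsilon^2y,\varepsilon^2z,\varepsilon\zeta)$ identifies it with $\NN_1=\bS^1\times\Nil^{2r+1}$, where $\Nil^{2r+1}$ is a Heisenberg nilmanifold.

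Let $w$ be a smooth real function on $\bS^1$ with integral zero, $b$ a primitive of $4w$, and $Q:\bS^1\to GL_r(\C)$ a smooth map. On $\bS^1\times\NN_\varepsilon$ consider the forms
\begin{equation}\label{eq:coframe}
e^1=\de x,\qquad e^2=\de y,\qquad e^3=\de z+b(x)\,\de y+\mathrm{Im}\inner{\zeta,\de\zeta},\qquad\eta=Q(x)\,\de\zeta .
\end{equation}
We take the metric for which $e^1,e^2,e^3,\mathrm{Re}\,\eta_j,\mathrm{Im}\,\eta_j$ is an orthonormal coframe.

Let $\mathfrak a_j^\dag,\mathfrak a_j$ be the creation and annihilation operators on $\bigwedge\C^r$. Let $\Gamma$ be the parity operator of $\bigwedge\C^r$, multiplied by a sign to be chosen later. On the spinor space $\C^2\otimes\bigwedge\C^r$ we put
\begin{gather*}
c_1=\mat{0&-1\\1&0}\otimes\Gamma,\qquad c_2=\mat{i&0\\0&-i}\otimes\Gamma,\qquad c_3=\mat{0&i\\i&0}\otimes\Gamma,\\
c(\mathrm{Re}\,\eta_j)=1\otimes(\mathfrak a_j^\dag-\mathfrak a_j),\qquad c(\mathrm{Im}\,\eta_j)=1\otimes i(\mathfrak a_j^\dag+\mathfrak a_j).
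\end{gather*}
The two choices of sign give the two irreducible Clifford modules, that is the two orientations of the manifold. For an $r\times r$ matrix $A$ define
\[
\widehat A:=\sum\nolimits_{j,l}A_{jl}\,\mathfrak a_j^\dag\mathfrak a_l-\tfrac12\tr A .
\]
On $\bigwedge^k\C^r$ this equals $A^{(k)}-\frac12\tr A$, where $A^{(k)}$ is the extension of $A$ as a derivation. In particular $A^{(1)}=A$. We call a spinor \emph{invariant} if it depends only on $x$.

\begin{lemma}\label{lem:dirac}
Put $h:=(QQ^*)^{-1}$ and $K_Q:=\sk(Q'Q^{-1})$. Let $D$ be the Dirac operator twisted by the connection $\de+i(a_1e^1+a_3e^3)$, where $a_1,a_3$ are smooth real functions of $x$.
\begin{itemize}\itemsep=0pt
\item[i)] $D$ preserves the space of invariant spinors. After multiplying them by the square root of the fibre volume, it acts on this space as
\begin{equation}\label{eq:reduced}
\Gamma\,\DD\big(\widehat K_Q-ia_1,\;\widehat h-a_3\big).
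\end{equation}
The compression of a function to this space is its fibrewise average.
\item[ii)] On the orthogonal complement, the lowest eigenvalue of $|D|$ tends to infinity as $\varepsilon\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
i) One has $e_1=\partial_x$. The other $e_a$ are tangent to the fibres and left-invariant on each of them, so they are divergence free. The term of order zero in Lemma \ref{lem:frame} depends only on $x$. Hence $D$ commutes with the fibrewise average, which is the orthogonal projection on invariant spinors. Multiplication by the square root of the fibre volume is unitary onto $L^2(\bS^1,\de x)$, and removes the term $\frac12\operatorname{div}e_1$.

Write $[A]:=\sum A_{jl}\,\bar\eta_j\wedge\eta_l$. From $c(\eta_l)=-2\mathfrak a_l$ and $c(\bar\eta_j)=2\mathfrak a_j^\dag$ one gets $c([A])=-4\widehat A$. Differentiating \eqref{eq:coframe},
\[
\de e^3=4w\,e^1\wedge e^2-i[h],\qquad\de\eta=e^1\wedge Q'Q^{-1}\eta .
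\]
Since $\mathrm{Re}[A]=[\sk A]$, it follows that
\[
\Theta=e^3\wedge\de e^3+\mathrm{Re}\sum\nolimits_j\bar\eta_j\wedge\de\eta_j
=4w\,e^1\wedge e^2\wedge e^3-i\,e^3\wedge[h]-e^1\wedge[K_Q].
\]
As $c_1c_2c_3=-\Gamma$, the operator on invariant spinors is
\[
c_1\Big(\frac{\de}{\de x}-\widehat K_Q+ia_1\Big)-ic_3\big(\widehat h-a_3\big)+w\Gamma,
\]
which is \eqref{eq:reduced}.

ii) The curvatures and the connection coefficients do not depend on $\varepsilon$. By the Lichnerowicz formula,
\[
\|D\psi\|^2\geq\tfrac12\sum\nolimits_a\|e_a\psi\|^2-C_1\|\psi\|^2
\]
with $C_1$ independent of $\varepsilon$. Suppose that $\psi$ has average zero on every fibre. The Poincar\'e inequality of $\NN_1$, transported by the dilation, gives $\sum_{a>1}\|e_a\psi\|^2\geq C_2\,\varepsilon^{-2}\|\psi\|^2$, with $C_2>0$ independent of $\varepsilon$.
\end{proof}

The operator \eqref{eq:reduced} preserves the degree in $\bigwedge\C^r$. The unwanted degrees will be disposed of by the next estimate, which is valid for functions of any integer period.

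\begin{lemma}\label{lem:heavy}
For a real constant $\lambda$ one has $|\DD(K,\lambda+W)|\geq|\lambda|-\|W\|_\infty-\|w\|_\infty$.
\end{lemma}

\begin{proof}
The matrix $\sigma=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$ anticommutes with the part of \eqref{eq:DD} that contains $\nabla$. Hence $\mathrm{Re}\inner{\sigma\psi,\DD\psi}=\inner{\psi,(\lambda+W+w\sigma)\psi}$, and one applies the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Truncations of spin$^c$ manifolds}\label{sec:spinc}

\begin{thm}\label{thm:spinc}
Let $(E,H,T)$ be any finite triple, $N=\dim H$ and $\Lambda>\|T\|$.
\begin{itemize}\itemsep=0pt
\item[i)] There are a Riemannian metric and a spin$^c$ connection on $\T^2\times\Nil^{2N+1}$ whose truncation at $\Lambda$ is isomorphic to $(E,H,T)$.
\item[ii)] If the triple is even of index zero, the same holds on $\bS^1\times\Nil^{2N+1}$, with an isomorphism that preserves the gradings.
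\end{itemize}
\end{thm}

\begin{proof}
i) Take $\delta$ from Prop.~\ref{prop:odd} and put $s:=2\Lambda/\delta$. Choose a $\delta$-model of $T/s$, with a large mass $m$. Apply Lemma \ref{lem:dirac} with $r=N$ and with the $Q$ of the model, so that $h=m+V$ and $K_Q=K-i\vartheta$. Choose
\[
ia_1=-i\vartheta-\tfrac12\tr K_Q,\qquad a_3=m-\tfrac12\tr h,
\]
and fix the sign of $\Gamma$ so that $\Gamma=1$ in degree one.

In degree one, \eqref{eq:reduced} is then exactly $\DD(K,V)$. In degree $k\neq1$ its second argument is $(k-1)m+V^{(k)}$, and $\|V^{(k)}\|_\infty\leq N/\delta$. By Lemma \ref{lem:heavy}, $|D|\geq\delta$ in all these degrees if $m$ is large enough. Having fixed $m$, we choose $\varepsilon$ so that $|D|\geq\delta$ on the complement of the invariant spinors.

By (M1) and (M2), the map $v\mapsto\Psi v$ is now a unitary from $H$ onto the spectral subspace of $D$ for the interval $(-\delta,\delta)$, and it intertwines $T/s$ with $D$. Under this unitary, a function $f$ with fibrewise average $f_0$ is compressed to
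\begin{equation}\label{eq:compress}
\int_0^1f_0\,\Psi^*\Psi\,\de x=\int_0^1f_0\,G\,\de x.
\end{equation}
By \eqref{eq:span}, these matrices form exactly $E$. So the truncation at $\delta/2$ is $(E,H,T/s)$. Multiplying the metric by $s^{-2}$, with the connection unchanged, multiplies $D$ by $s$. The truncation at $s\delta/2=\Lambda$ is then $(E,H,T)$.

ii) Omit the coordinate $y$, the form $e^2$ and the matrix $c_2$, and take $w=b=0$. Lemma \ref{lem:dirac} holds with the same proof. The operator $-ic_2$ anticommutes with all the remaining Clifford matrices, so it is the chirality for a suitable orientation. In degree one it equals $1_N\oplus-1_N$. We now repeat the argument above with Prop.~\ref{prop:even}.
\end{proof}

\begin{rem}\label{rem:dim}
No bound on the dimension can hold uniformly in $N$. On a spin$^c$ manifold of dimension $n$, the system $E$ is spanned by the pointwise Gram matrices of the eigenspinors, which have rank at most $2^{\lfloor n/2\rfloor}$. For $E=\C1$ this forces $2^{\lfloor n/2\rfloor}\geq N$.

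The situation changes if one allows a nonabelian gauge field, as in \cite[\S6.1]{DLM}. Take $r=0$, so that the manifold is $\T^3$, and twist by the $U(N)$ connection $\de-Ke^1-iVe^3$. On invariant spinors the Dirac operator is $\DD(K,V)$. By the proof above, every finite triple is the truncation of a gauged Dirac operator on the three-torus.
\end{rem}

\subsection{Truncations of spin manifolds}\label{sec:spin}

On a spin manifold we do not have $a_1$ and $a_3$. We imitate them by a few more directions in the fibre. This produces a second light sector, the charge conjugate of the first, which is then removed by a quotient.

\begin{thm}\label{thm:spin}
Let $(E,H,T)$ be a finite triple and $\Lambda>\|T\|$. The following are equivalent:
\begin{itemize}\itemsep=0pt
\item[i)] the triple admits a real (resp.~quaternionic) structure;
\item[ii)] it is isomorphic to the truncation at $\Lambda$ of a closed connected Riemannian spin manifold of dimension $n\equiv7$ (resp.~$n\equiv3$) modulo $8$.
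\end{itemize}
One can take $n\leq2\dim H+13$.
\end{thm}

\begin{proof}
In these dimensions the spinor module has a real (resp.~quaternionic) structure commuting with Clifford multiplication \cite[\S I.5]{LM}. It commutes with $D$, with $P_\Lambda$ and with real functions, so ii) implies i).

Assume i). In a suitable orthonormal basis of $H=\C^N$, the operator $J$ is complex conjugation, resp.~a direct sum of copies of $(\zeta_1,\zeta_2)\mapsto(-\bar\zeta_2,\bar\zeta_1)$. As before, take a $\delta$-model of $T/s$ with $s=2\Lambda/\delta$ and a large mass $m$. By Prop.~\ref{prop:odd} we may assume that $\vartheta=0$ and that $K,V,Q$ commute with $J$. Then $\tr K$ is both real and imaginary, hence zero.

\smallskip
\emph{Step 1: the light sectors.} Choose $q\in\{1,2,3,4\}$ such that $r:=N+1+q$ is congruent to $2$ (resp.~$0$) modulo $4$. Then $n:=2r+3$ is as in the statement. Choose $\ell_1,\ldots,\ell_q>0$ with sum $1$ and $\ell_1>\frac12$. We use the metric of \S\ref{sec:dirac}, with $a_1=a_3=0$ and with $Q$ replaced by
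\[
Q\oplus\big(\tr(m+V)\big)^{-1/2}\oplus(2m\ell_1)^{-1/2}\oplus\cdots\oplus(2m\ell_q)^{-1/2}.
\]
The operator \eqref{eq:reduced} splits into sectors labelled by $(k,\nu_0,\ldots,\nu_q)$. Here $k$ is the degree in $\bigwedge\C^N$, and $\nu_j$ is $1$ or $-1$ according as the $j$-th extra mode is occupied or empty. In such a sector $\widehat K_Q=K^{(k)}$, and
\[
\widehat h=m\Big(k-\frac{1-\nu_0}2N+\sum_{j=1}^q\nu_j\ell_j\Big)+V^{(k)}-\frac{1-\nu_0}2\tr V .
\]
The sum over $j$ lies in $[-1,1]$, is never zero, and is an integer only if $\nu_1=\cdots=\nu_q$. So the coefficient of $m$ vanishes in exactly two sectors,
\[
(1,+,-,\ldots,-)\qquad\text{and}\qquad(N-1,-,+,\ldots,+),
\]
which we call light. We fix the sign of $\Gamma$ so that $\Gamma=1$ on the first one, where the operator is then $\DD(K,V)$. By Lemma \ref{lem:heavy}, $|D|\geq\delta$ on the sectors that are not light, provided $m$ is large.

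\smallskip
\emph{Step 2: the quotient.} Extend $J$ to $\C^r$ by complex conjugation on the extra coordinates. The map $(y,z,\zeta)\mapsto(-y,-z,J\zeta)$ is a group automorphism preserving the lattice. Lift the metric to $\R\times\NN_\varepsilon$, and let
\[
\tau(x,y,z,\zeta):=(x+1,-y,-z,J\zeta).
\]
This map sends the coframe $(e^1,e^2,e^3,\eta)$ to $(e^1,-e^2,-e^3,J\eta)$. It thus acts on the coframe by a constant orthogonal matrix $O$, of determinant $(-1)^r=1$. Let $\Sigma\in\mathrm{Spin}(n)$ be a lift of $O^{-1}$. The quotient $M:=(\R\times\NN_\varepsilon)/\inner\tau$ is a closed connected Riemannian spin manifold, whose spinors are the functions satisfying $\psi=\Sigma\,(\psi\circ\tau)$.

The matrix $O$ reverses the K\"ahler form of $\C^N$ and that of each extra coordinate. Hence $\Sigma$ anticommutes with $k-N/2$ and with each $\nu_j$, and so it exchanges the two light sectors.

We claim that $\Sigma^2=1$ on the first light sector. A product of an even number $p$ of distinct Clifford generators has square $(-1)^{p/2}$. In the real case, $\Sigma$ is such a product with $p=r+2\equiv0$ modulo $4$, and the claim follows. In the quaternionic case, $N$ is even and $\Sigma=\Sigma_1\Sigma_2$ with commuting factors. Here $\Sigma_2$ is a product of $r-N+2$ generators, and $\Sigma_1\in\mathrm{Spin}(2N)$ lifts the restriction of $J^{-1}$ to $\C^N$. The orthogonal complex structures $i\cos\phi+J^{-1}\sin\phi$ join $i$ to $J^{-1}$, so these two are conjugate in $SO(2N)$. Therefore $\Sigma_1^2$ is the volume element
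\[
\prod\nolimits_{j\leq N}c(\mathrm{Re}\,\eta_j)\,c(\mathrm{Im}\,\eta_j)=(-1)^{k+N/2}.
\]
For $k=1$ this gives $\Sigma^2=(-1)^{r/2}=1$.

\smallskip
\emph{Step 3: the truncation.} Since $\Sigma$ has finite order, an invariant spinor on $M$ is a function of $x$ with integer period. So Step 1 and Lemma \ref{lem:dirac}\,ii) show that, for small $\varepsilon$, only the light sectors contribute to the spectrum in $(-\delta,\delta)$.

Let $\psi_1,\psi_2$ be the components of a spinor in the two light sectors. By Step 2, the condition $\psi(x)=\Sigma\psi(x+1)$ says that $\psi_1$ is an arbitrary function of period $2$, and that $\psi_2(x)=\Sigma\psi_1(x+1)$. The fibrewise average $f_0$ of a function on $M$ is an arbitrary smooth function of period $1$, and
\[
\int_0^1f_0\,\big(|\psi_1|^2+|\psi_2|^2\big)\,\de x=\int_0^2f_0\,|\psi_1|^2\,\de x.
\]
We are thus reduced to $\DD(K,V)$ on $L^2(\R/2\Z,\C^{2N})$, which is covered by (M2). We conclude as in Thm.~\ref{thm:spinc}, using the unitary $v\mapsto\Psi v/\sqrt2$.
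\end{proof}

\section{Quantum spaces as manifolds with a cut-off}\label{sec:app}

We apply the two theorems to arbitrary spectral triples and to quantum metric spaces. We then come back to the comparison of $d_{E,T}$ with $d^{\,\flat}$.

\subsection{Spectral triples below a cut-off}

\begin{cor}\label{cor:all}
Let $(\A,\HH,D)$ be a unital spectral triple and $\Lambda>0$. There is a closed Riemannian spin$^c$ manifold whose truncation at $\Lambda'$ is isomorphic to that of $(\A,\HH,D)$ for every $\Lambda'\leq\Lambda$.
\end{cor}

\begin{proof}
Increasing $\Lambda$, we may assume that $P_\Lambda\neq0$ and that $\pm\Lambda$ are not eigenvalues of $D$. Apply Thm.~\ref{thm:spinc} to \eqref{eq:trunc}. The isomorphism intertwines the spectral projections of the two truncated Dirac operators, so it restricts to all lower cut-offs.
\end{proof}

This applies for instance to noncommutative tori, quantum groups and fuzzy spaces. No condition on a single truncation can hold for all spin$^c$ manifolds and exclude one of these spaces.

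\begin{ex}
Consider an almost commutative geometry, the product of a closed even-dimensional spin manifold $M_0$ by a finite spectral triple $(\A_F,\HH_F,D_F)$. An example is the geometry of the Standard Model, with its algebra complexified. Let $M$ be a manifold whose truncation at $\Lambda>\|D_F\|$ is the finite triple, as in Thm.~\ref{thm:spinc}\,i). The Dirac operator of $M_0\times M$ is $D_{M_0}\otimes1+\gamma\otimes D_M$, with square $D_{M_0}^2\otimes1+1\otimes D_M^2$. Its spectral subspace for $[-\Lambda,\Lambda]$ therefore lies in $L^2(M_0,S)\otimes\HH_F$. Consequently the almost commutative geometry and the ordinary manifold $M_0\times M$ have the same truncations up to $\Lambda$, and this includes the matrix structure of the internal algebra.\hfill$\square$
\end{ex}

\subsection{Gromov-Hausdorff limits}

Recall that a compact quantum metric space $(\OO,L)$ is an order unit space with a seminorm, vanishing exactly on the scalars, whose dual distance $d_L$ metrizes the weak$^*$ topology of $\mathcal S(\OO)$ \cite{Rie}. For a fixed torus, the truncated state spaces converge to the space of probability measures on the torus \cite{LvS}. When the manifold is allowed to vary, any quantum limit occurs.

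\begin{prop}\label{prop:GH}
Let $(\OO,L)$ be a compact quantum metric space. There is a sequence of truncations $(E_j,H_j,T_j)$ of closed Riemannian spin manifolds such that the distances $d_{E_j,T_j}$ are finite, and $(\mathcal S(E_j),d_{E_j,T_j})$ converges to $(\mathcal S(\OO),d_L)$ in the Gromov-Hausdorff sense.
\end{prop}

\begin{proof}
By Thm.~\ref{thm:spin} it suffices to approximate by finite triples with a real structure. We use sums of two-point spaces, as in \cite{CI}, and we may assume that $\mathcal S(\OO)$ is not a point. Replacing $L(a)$ by the Lipschitz constant of $a$ on $(\mathcal S(\OO),d_L)$ does not change $d_L$. By the Arzel\`a-Ascoli theorem, the unit ball of $L$ is then totally bounded modulo scalars.

Fix $\epsilon>0$. There is thus a finite-dimensional subspace $\OO_0\subset\OO$, containing the unit, such that restricting the supremum in $d_L$ to $\OO_0$ lowers it by at most $\epsilon$. By compactness, there is also a finite $\epsilon$-net $\varphi_1,\ldots,\varphi_p$ in $\mathcal S(\OO)$, with $p\geq2$, such that
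\[
L_0(a):=\max_{i<j}\frac{|\varphi_i(a)-\varphi_j(a)|}{d_L(\varphi_i,\varphi_j)}\geq\frac{L(a)}{1+\epsilon}\qquad\text{for all }a\in\OO_0.
\]
On $H=\bigoplus_{i<j}\C^2$ put
\[
\iota(a):=\bigoplus_{i<j}\mat{\varphi_i(a)&0\\0&\varphi_j(a)},\qquad T:=\bigoplus_{i<j}\frac1{d_L(\varphi_i,\varphi_j)}\mat{0&1\\1&0}.
\]
Let $E$ be the complex span of $\iota(\OO_0)$. Complex conjugation is a real structure, and $\|[T,\iota(a)]\|=L_0(a)\leq L(a)$.

Every state of $E$ extends to the diagonal matrices. So the states of $E$ are exactly the maps $\iota(a)\mapsto\varphi(a)$, with $\varphi$ in the convex hull of the net. This convex hull is $\epsilon$-dense in $\mathcal S(\OO)$, and on it
\[
d_L-\epsilon\leq d_{E,T}\leq(1+\epsilon)\,d_L .
\]
Hence the Gromov-Hausdorff distance is at most $\epsilon\,(2+\operatorname{diam}\mathcal S(\OO))$.
\end{proof}

\subsection{Connes distance versus Wasserstein distance}

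The distance $d^{\,\flat}$ of \eqref{eq:flat} depends on the truncation map $\pi_\Lambda$, and not only on its range. It is therefore not covered by Cor.~\ref{cor:all}, and it does detect noncommutativity.

\begin{prop}\label{prop:kappa}
Let $(E,H,T)$ be the truncation at $\Lambda$ of a closed spin$^c$ manifold, and suppose that $d_{E,T}\leq\kappa\,d^{\,\flat}$. Let $0\leq\Lambda_0<\Lambda$. For all $a,b\in E^{\mathrm{sa}}$ with $\|[T,a]\|\leq1$ and $\|[T,b]\|\leq1$,
\begin{equation}\label{eq:comm}
\big\|P_{\Lambda_0}[a,b]P_{\Lambda_0}\big\|\leq\frac{2\kappa^2}{(\Lambda-\Lambda_0)^2}.
\end{equation}
\end{prop}

\begin{proof}
The set $\mathcal L:=\{\pi_\Lambda f:f\in C^\infty(M,\R),\ \|[D,f]\|\leq1\}$ is convex and stable under the addition of real scalars. Every real functional on $E^{\mathrm{sa}}$ that vanishes on $1$ is a multiple of a difference of states. By the hypothesis and the separation theorem, $a/\kappa$ and $b/\kappa$ lie in the closure of $\mathcal L$. So it suffices to prove \eqref{eq:comm}, with $\kappa=1$, for two elements $\pi_\Lambda f,\pi_\Lambda g$ of $\mathcal L$.

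Put $X_f:=(1-P_\Lambda)fP_{\Lambda_0}$. Then $DX_f-X_fD=(1-P_\Lambda)[D,f]P_{\Lambda_0}$ has norm at most $1$. Since $\|DX_f\|\geq\Lambda\|X_f\|$ and $\|X_fD\|\leq\Lambda_0\|X_f\|$, we get $\|X_f\|\leq(\Lambda-\Lambda_0)^{-1}$. As $f$ and $g$ commute,
\[
P_{\Lambda_0}[\pi_\Lambda f,\pi_\Lambda g]P_{\Lambda_0}=X_g^*X_f-X_f^*X_g,
\]
and the estimate follows.
\end{proof}

For a truncated manifold, we call \emph{distortion} the infimum of the constants $\kappa$ such that $d_{E,T}\leq\kappa\,d^{\,\flat}$. It is $+\infty$ if there is no such constant.

\begin{cor}\label{cor:sharp}
\begin{itemize}\itemsep=0pt
\item[i)] Let $(\A,\HH,D)$ be a unital spectral triple with $\A$ noncommutative. There is $C>0$ such that, for large $\Lambda$, every closed spin$^c$ manifold with the same truncation at $\Lambda$ has distortion at least $C\Lambda$.
\item[ii)] Let $(E,H,T)$ be a finite triple with $d_{E,T}$ finite. The manifolds constructed in Thm.~\ref{thm:spinc} have distortion $O(\Lambda)$.
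\end{itemize}
\end{cor}

\begin{proof}
i) Choose non-commuting $a,b\in\A^{\mathrm{sa}}$ with $\|[D,a]\|,\|[D,b]\|\leq1$, and $\Lambda_0$ such that $P_{\Lambda_0}[a,b]P_{\Lambda_0}\neq0$. As $\Lambda\to\infty$, the matrix $P_{\Lambda_0}[P_\Lambda aP_\Lambda,P_\Lambda bP_\Lambda]P_{\Lambda_0}$ converges to $P_{\Lambda_0}[a,b]P_{\Lambda_0}$. Now apply \eqref{eq:comm}.

ii) The function $G$ does not depend on $\Lambda$, and the set of $a\in E^{\mathrm{sa}}$ with $\|[T,a]\|\leq1$ is bounded modulo scalars. By \eqref{eq:span} there is a constant $C'$ such that each such $a$ equals $\int_0^1fG\,\de x$ for a real $f$ with $\|f'\|_\infty\leq C'$. View $f$ as a function on the rescaled manifold. Then $\pi_\Lambda f=a$ by \eqref{eq:compress}, and $\|[D,f]\|\leq C's=2C'\Lambda/\delta$.
\end{proof}

\end{document}
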